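\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathcal{M}_{\mathrm{inv}}(\Sigma,\sigma)}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimL}{\dim_{\mathrm L}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\va}{\vec{\alpha}}
\newcommand{\vchi}{\vec{\chi}}
\newcommand{\Lint}{\mathring{\vec{L}}}
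\newcommand{\ii}{\mathrm{i}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\subjclass[2020]{28A80, 37D35, 37H15}
\keywords{Self-affine set, Lyapunov spectrum, Bernoulli measure, twisting, transversality.}

\begin{document}

\title[Hausdorff spectrum of Lyapunov exponents without domination]{The Hausdorff Spectrum of Lyapunov Exponents for Self-Affine Systems, without Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of B\'ar\'any and Mohammadpour for the Hausdorff dimension of the projected level sets of Lyapunov exponents of an affine iterated function system with typical linear parts. It covers both of their settings: the strong open set condition in $\R^3$, and almost every translation in $\R^d$. We surround long words by a few random letters and apply Brouwer's theorem. This realises every vector in the relative interior of the spectrum by a fully supported $n$-step Bernoulli measure of almost maximal entropy. Dominated subsystems and thermodynamic formalism are not needed.
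\end{abstract}

\maketitle

\section{Introduction}

Multifractal analysis asks how many orbits share a given asymptotic behaviour. For Birkhoff averages on a full shift, the entropy of a level set is a Legendre transform of the pressure (see, for instance, \cite{FFW,BSSch}). For matrix products, Feng \cite{Feng} obtained such a formula for the top Lyapunov exponent, and Feng and Huang \cite{FH} developed the theory for sub-additive potentials. Prescribing all the exponents at once is harder, since an individual singular value is in general neither sub- nor super-multiplicative. For typical matrices, the entropy of these joint level sets was found by Mohammadpour \cite{Moh1,Moh2}. We are concerned with their Hausdorff dimension inside a self-affine set.

Fix $N\ge2$ and $A_1,\ldots,A_N\in\GL(d,\R)$ with $\|A_i\|<1$. For $v=(v_1,\ldots,v_N)\in\R^{dN}$, the maps $f_i(x)=A_ix+v_i$ form an \emph{affine IFS} $\Theta_v$, whose attractor we call $X$. The \emph{strong open set condition (SOSC)} holds if some open set $U$ meets $X$ and contains the sets $f_i(U)$, and these sets are pairwise disjoint.

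We write $\Sigma=\{1,\ldots,N\}^{\N}$, $\sigma$ for the shift, $\Sigma_n$ for the words of length $n$ and $\Sigma_*$ for all finite words, including the empty one. As usual, $[w]$ is a cylinder, $\ii|_n$ a prefix, $\ii\wedge\jj$ the longest common prefix, and $A_w=A_{w_1}\cdots A_{w_n}$. The canonical projection is $\pi(\ii)=\pi_v(\ii)=\sum_{n\ge1}A_{\ii|_{n-1}}v_{i_n}$. If $\sigma_1(A)\ge\cdots\ge\sigma_d(A)$ are the singular values of $A$, put $\Psi(A)=(\log\sigma_1(A),\ldots,\log\sigma_d(A))$. The \emph{level sets} and the \emph{Lyapunov spectrum} are
\[
E(\va)=\Big\{\ii\in\Sigma:\lim_{n\to\infty}\tfrac1n\Psi(A_{\ii|_n})=\va\Big\},\qquad
\vec L=\{\va\in\R^d:E(\va)\neq\emptyset\}.
\]
Every $\va\in\vec L$ satisfies $0>\alpha_1\ge\cdots\ge\alpha_d$. We let $\Lint$ be the interior of $\vec L$ in its affine hull.

In the plane, $\dimH\pi E(\va)$ was determined by B\'ar\'any, Jordan, K\"aenm\"aki and Rams \cite{BJKR}. B\'ar\'any and Mohammadpour \cite{BM} recently determined it for typical matrices, in $\R^3$ under the SOSC and in $\R^d$ for almost every $v$. Both papers first treat dominated tuples, by means of invariant cones and equilibrium states of H\"older potentials. They then approximate the given tuple by dominated subsystems and pass to the limit. The argument of \cite{BM} also draws on the variational principles of \cite{FH,Moh1,Moh2} and on the separability theorem for ergodic measures in \cite{BSSp}.

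Our proof stays with the original tuple. Given a distribution on long words, we attach a bounded number of independent random letters to each word. This \emph{padding} prevents cancellation between consecutive words on average, which is all that is needed to read off the exponents of the resulting Bernoulli measure. Padding the weights $\sigma_1(A_w)^{q_1}\cdots\sigma_d(A_w)^{q_d}$ gives a continuous family of approximate equilibrium states, and Brouwer's theorem finds a member of the family with exponents exactly $\va$. The only deep result we quote is Rapaport's theorem \cite{Rap} on self-affine measures in $\R^3$. It is used, as in \cite{BM}, for the statement under the SOSC. The statement for almost every $v$ is proved from textbook facts.

Several ideas come from earlier work. Connecting words are a standard tool for matrix products \cite{AMS,Feng,Park,Moh1,MS}; here they are drawn at random, independently of the words they connect. Lemma~\ref{lem:spread} rests on Furstenberg's argument that stationary measures do not charge subspaces \cite{Fur}, which is used under twisting in \cite{BV,AV}. The continuity in Proposition~\ref{prop:pad}(a) goes back to Furstenberg and Kifer \cite{FK} and Hennion \cite{Hen}. A topological argument for hitting an exact value appears, for dominated tuples, in \cite[Proposition~4.3]{BJKR} and in \cite{BM}. Section~\ref{sec:trans} follows the transversality method of \cite{Fal,Sol,JPS}, and takes from \cite{BSSp,BM} the idea of comparing all measures with countably many.

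Section~\ref{sec:results} contains the statements, and Section~\ref{sec:typical} the padding estimate. The upper bounds are in Section~\ref{sec:upper}, and the Bernoulli measures are constructed in Section~\ref{sec:bernoulli}. Theorem~\ref{thmA} is deduced in Section~\ref{sec:A}. Section~\ref{sec:trans} deals with random translations, and Section~\ref{sec:B} concludes the proof of Theorem~\ref{thmB}.

\section{Statement of the main results}\label{sec:results}

For $q\in\R^d$ let $\psi^q(A)=e^{\langle q,\Psi(A)\rangle}$. Put
\[
s'(s)=(\underbrace{1,\ldots,1}_{\lfloor s\rfloor},s-\lfloor s\rfloor,0,\ldots,0)\quad(0\le s<d),\qquad s'(s)=(s/d,\ldots,s/d)\quad(s\ge d),
\]
so that $\varphi^s=\psi^{s'(s)}$ is Falconer's singular value function. The \emph{pressure} of $\log\psi^q$ is
\[
P(q)=\limsup_{n\to\infty}P_n(q),\qquad P_n(q)=\frac1n\log\sum_{w\in\Sigma_n}\psi^q(A_w).
\]
For typical tuples this is a limit, as we shall see in Proposition~\ref{prop:family}. Bowen's topological entropy $\htop(E)$ of $E\subset\Sigma$ \cite{Bowen} is the infimum of those $t\ge0$ for which $E$ has covers by cylinders $[w]$ with $\sum e^{-t|w|}$ arbitrarily small.

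Let $\M$ be the set of invariant probability measures. For $\mu\in\M$ set
\begin{equation}\label{eq:hchi}
h(\mu)=-\lim_{n\to\infty}\frac1n\sum_{w\in\Sigma_n}\mu[w]\log\mu[w],\qquad
\vchi(\mu)=\lim_{n\to\infty}\frac1n\sum_{w\in\Sigma_n}\mu[w]\Psi(A_w).
\end{equation}
The \emph{Lyapunov dimension} of $\mu$ is $\dimL\mu=D(h(\mu),\vchi(\mu))$, where
\[
D(h,\va)=\min_{1\le k\le d}\left\{k-1+\frac{h+\sum_{i=1}^{k-1}\alpha_i}{|\alpha_k|}\right\}.
\]
The following two theorems are Theorems A and B of \cite{BM}. Typicality is recalled in Definition~\ref{def:typical}.

\begin{maintheorem}\label{thmA}
Let $d=3$. Suppose that $\Theta_v$ satisfies the SOSC and that $(A_1,\ldots,A_N)$ is typical. Then every $\va\in\Lint$ satisfies
\begin{align*}
\dimH\pi E(\va)
&=\sup\Big\{s\ge0:\inf_{q\in\R^3}\big(P(s'(s)+q)-\langle q,\va\rangle\big)\ge0\Big\}\\
&=D\big(\htop(E(\va)),\va\big)\\
&=\sup\{\dimL\mu:\mu\in\M,\ \vchi(\mu)=\va\}.
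\end{align*}
\end{maintheorem}

\begin{maintheorem}\label{thmB}
Suppose that $(A_1,\ldots,A_N)\in\GL(d,\R)^N$ is typical and that $\|A_i\|+\|A_j\|<1$ whenever $i\ne j$. There is a set of full Lebesgue measure in $\R^{dN}$ such that, for every $v$ in this set and every $\va\in\Lint$,
\begin{align*}
\dimH\pi_vE(\va)
&=\min\Big\{d,\ \sup\Big\{s\ge0:\inf_{q\in\R^d}\big(P(s'(s)+q)-\langle q,\va\rangle\big)\ge0\Big\}\Big\}\\
&=\min\big\{d,\ D\big(\htop(E(\va)),\va\big)\big\}\\
&=\min\big\{d,\ \sup\{\dimL\mu:\mu\in\M,\ \vchi(\mu)=\va\}\big\}.
\end{align*}
\end{maintheorem}

\begin{rem}
These statements correct the printed ones in two small ways. First, \cite{BM} writes the quotient in $D$ as $(h-\sum_{i<k}\alpha_i)/\alpha_k$. That form belongs to the convention of \cite{BJKR}, where exponents are positive, and we have adjusted the signs. Second, the minimum with $d$ is omitted in \cite[Theorem~B]{BM}. It has no effect if $\sum_i|\det A_i|\le1$ (Corollary~\ref{cor:formulas}), but it is necessary in general. Indeed, listing each matrix of a typical tuple with norms below $1/2$ a total of $M$ times preserves the hypotheses and $\vec L$, and adds $\log M$ to $P$.
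\end{rem}

We shall work with the following measures. A probability vector $p$ on $\Sigma_n$ determines the \emph{$n$-step Bernoulli measure} $\nu_p$, under which successive blocks of length $n$ are independent with law $p$. It is fully supported when $p$ is positive. For $\nu=\nu_p$ the limits \eqref{eq:hchi} exist, so $\dimL\nu$ is defined, and $h(\nu)=H(p)/n$ with $H(p)=-\sum_wp_w\log p_w$. By the law of large numbers and the Furstenberg--Kesten theorem \cite{FKe}, applied to the exterior powers,
\begin{equation}\label{eq:lln}
-\tfrac1m\log\nu[\ii|_m]\to h(\nu)\quad\text{and}\quad\tfrac1m\Psi(A_{\ii|_m})\to\vchi(\nu)\qquad\text{for $\nu$-almost every $\ii$.}
\end{equation}
In particular $\vchi(\nu)\in\vec L$. The average $\tilde\nu=\frac1n\sum_{j=0}^{n-1}\nu\circ\sigma^{-j}$ belongs to $\M$ and has the same entropy and exponents as $\nu$.

\section{Typical matrices}\label{sec:typical}

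\begin{defn}\label{def:typical}
The tuple $(A_1,\ldots,A_N)$ is \emph{typical} if it has both of the following properties.
\begin{itemize}
\item \emph{Pinching}: the numbers $\min_{i<d}\sigma_i(A_w)/\sigma_{i+1}(A_w)$, $w\in\Sigma_*$, are unbounded.
\item \emph{Twisting}: given $1\le k<d$, a $k$-dimensional subspace $F$ and finitely many $(d-k)$-dimensional subspaces $G_j$ of $\R^d$, some $w\in\Sigma_*$ satisfies $A_wF\cap G_j=\{0\}$ for all $j$.
\end{itemize}
\end{defn}

Pinching will be used only to check the hypotheses of Rapaport's theorem.

\begin{lem}\label{lem:iterate}
Each of the two properties passes from $(A_1,\ldots,A_N)$ to $(A_w)_{w\in\Sigma_n}$.
\end{lem}

\begin{proof}
Every word has the form $uw$ with $|u|<n$ and $|w|$ divisible by $n$. Deleting $u$ changes the singular values by bounded factors, which settles pinching. For twisting, apply the hypothesis to $F$ and all the subspaces $A_uG_j$ with $|u|<n$. If $uw$ is the resulting word, then $A_wF\cap G_j=\{0\}$ for all $j$.
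\end{proof}

In the rest of this section the tuple is twisting. Put $\gamma=d\log\max_i\|A_i^{-1}\|$. For $1\le k\le d$, let $Z_k\subset\bigwedge^k\R^d$ be the compact set of decomposable unit $k$-vectors. For $w\in\Sigma_*$ and $\xi\in Z_k$ we have
\begin{equation}\label{eq:gamma}
-\gamma|w|\le\log\|A_w^{\wedge k}\xi\|\le\log\|A_w^{\wedge k}\|\le0,\qquad|\Psi(A_w)|\le\gamma|w|.
\end{equation}
Words act on $Z_k$ by $w\cdot\xi=A_w^{\wedge k}\xi/\|A_w^{\wedge k}\xi\|$.

Fix a positive probability vector $\lambda$ on $\{1,\ldots,N\}$ and an integer $\ell\ge1$. Choose $j$ uniformly from $\{0,\ldots,\ell-1\}$, and then choose $u\in\Sigma_j$ with independent letters of law $\lambda$. Let $\omega_{\ell,\xi}$ be the law of $u\cdot\xi$, and set
\[
\eta_\ell=\max_{1\le k\le d}\ \sup_{\xi,\zeta\in Z_k}\omega_{\ell,\xi}\big\{\xi'\in Z_k:|\langle\xi',\zeta\rangle|<1/\ell\big\}.
\]

\begin{lem}\label{lem:spread}
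We have $\eta_\ell\to0$ as $\ell\to\infty$.
\end{lem}

\begin{proof}
Otherwise there are $k$, $\eta>0$ and, for infinitely many $\ell$, points $\xi_\ell,\zeta_\ell\in Z_k$ such that $\omega_{\ell,\xi_\ell}\{|\langle\cdot,\zeta_\ell\rangle|<1/\ell\}\ge\eta$. Along a subsequence, $\zeta_\ell\to\zeta$ and $\omega_{\ell,\xi_\ell}\to\omega$ weakly. For each $\delta>0$ the closed set $\{|\langle\cdot,\zeta\rangle|\le\delta\}$ has $\omega$-measure at least $\eta$. Hence $\omega(\zeta^\perp)\ge\eta$, and in particular $k<d$. Applying one more random letter changes $\omega_{\ell,\xi}$ by a signed measure of norm at most $2/\ell$. Therefore $\omega$ is stationary, and for every linear subspace $V\subset\bigwedge^k\R^d$,
\begin{equation}\label{eq:stationary}
\omega(V)=\sum_{i=1}^N\lambda_i\,\omega\big((A_i^{\wedge k})^{-1}V\big).
\end{equation}

Call $V$ \emph{thin} if it is orthogonal to some element of $Z_k$. This property is preserved by $A^{\wedge k}$ for every $A\in\GL(d,\R)$. Let $r$ be the least dimension of a thin subspace of positive measure. Distinct thin subspaces of dimension $r$ meet in a null set. So the measure attains its maximum over these subspaces, and the maximisers form a finite family $\mathcal V$. By \eqref{eq:stationary}, each $(A_i^{\wedge k})^{-1}$ maps $\mathcal V$ into itself, and thus permutes it.

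Take $\xi\in Z_k$ in a member of $\mathcal V$. Every $A_w^{\wedge k}\xi$ lies in a member of $\mathcal V$, so it is orthogonal to one of finitely many fixed vectors $\zeta'_j\in Z_k$. Let $F$ and $F_j$ be the subspaces of $\R^d$ represented by $\xi$ and $\zeta'_j$. Then for every $w$ there is a $j$ with $A_wF\cap F_j^\perp\ne\{0\}$. This contradicts twisting.
\end{proof}

Now let $p$ be a probability vector on $\Sigma_n$. Choose $j$ and $u$ as above, choose $u'\in\Sigma_{\ell-j}$ with further independent letters of law $\lambda$, and choose $w$ with law $p$, independently of $(u',u)$. The \emph{padding} $\hat p$ of $p$ is the law of
\[
u'wu\in\Sigma_{n+\ell}.
\]
The only purpose of $u'$ is to make the total length constant. The map $p\mapsto\hat p$ is linear and preserves positivity. Conditioning on $j$ shows that $H(\hat p)\ge H(p)$.

We compare the two quantities
\[
a_k(p)=\sum_wp_w\log\|A_w^{\wedge k}\|,\qquad b_k(p)=\min_{\xi\in Z_k}\sum_wp_w\log\|A_w^{\wedge k}\xi\|,
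\]
both of which are continuous in $p$. Write $\Lambda_k=\chi_1+\cdots+\chi_k$, and let $p^m$ be the $m$-fold product of $p$, a vector on $\Sigma_{mn}$. The sequence $a_k(p^m)$ is subadditive, and $a_k(p^m)/m\to n\Lambda_k(\nu_p)$. The sequence $b_k(p^m)\le a_k(p^m)$ is superadditive, because $\|A_{ww'}^{\wedge k}\xi\|=\|A_w^{\wedge k}(w'\cdot\xi)\|\,\|A_{w'}^{\wedge k}\xi\|$. Consequently,
\begin{equation}\label{eq:sandwich}
\tfrac1mb_k(p^m)\le n\Lambda_k(\nu_p)\le\tfrac1ma_k(p^m)\qquad\text{for all }m\ge1.
\end{equation}
Padding brings the two bounds together.

\begin{lem}\label{lem:pad}
Let $C_\ell=\gamma\ell+\log\ell$. For all $k$, all $n$ and every probability vector $p$ on $\Sigma_n$,
\[
a_k(p)-\gamma\eta_\ell n-C_\ell\le b_k(\hat p)\le a_k(\hat p)\le a_k(p).
\]
\end{lem}

\begin{proof}
The matrices are contractions, so only the first inequality needs proof. Fix $\xi\in Z_k$ and $w\in\Sigma_n$. Let $\zeta\in Z_k$ be the wedge of the first $k$ right singular vectors of $A_w$, so that $\|A_w^{\wedge k}\xi'\|\ge\|A_w^{\wedge k}\|\,|\langle\xi',\zeta\rangle|$ for all $\xi'$. With probability at least $1-\eta_\ell$ over $u$, we therefore have
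\[
\log\|A_w^{\wedge k}(u\cdot\xi)\|\ge\log\|A_w^{\wedge k}\|-\log\ell.
\]
For the remaining $u$, the left side is still at least $\log\|A_w^{\wedge k}\|-\gamma n$, by \eqref{eq:gamma}. Also by \eqref{eq:gamma},
\[
\log\|A_{u'wu}^{\wedge k}\xi\|\ge\log\|A_w^{\wedge k}(u\cdot\xi)\|-\gamma\ell.
\]
Average first over $(u',u)$ and then over $w$.
\end{proof}

\begin{prop}\label{prop:pad}
Let $(A_1,\ldots,A_N)$ be twisting.
\begin{itemize}
\item[(a)] For each $n$, the map $p\mapsto\vchi(\nu_p)$ is continuous on the positive probability vectors on $\Sigma_n$.
\item[(b)] Take $\lambda$ uniform. For each $\eps>0$ there is $\ell$ such that, for all large $n$ and all probability vectors $p$ on $\Sigma_n$,
\[
h(\nu_{\hat p})\ge\frac{H(p)}n-\eps,\qquad\Big|\vchi(\nu_{\hat p})-\frac1n\sum_wp_w\Psi(A_w)\Big|\le\eps.
\]
\end{itemize}
\end{prop}

\begin{proof}
(a) By Lemma~\ref{lem:iterate} we may assume $n=1$. Given a positive $p$, take $\lambda=p$. The padding of $p^m$ is then $p^{m+\ell}$, so
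\[
b_k(p^{m+\ell})\ge a_k(p^m)-\gamma\eta_\ell m-C_\ell.
\]
Divide by $m$, and let first $m$ and then $\ell$ tend to infinity. With \eqref{eq:sandwich} and Lemma~\ref{lem:spread} we obtain
\[
\sup_m\tfrac1mb_k(p^m)=\Lambda_k(\nu_p)=\inf_m\tfrac1ma_k(p^m).
\]
Thus $p\mapsto\Lambda_k(\nu_p)$ is both lower and upper semicontinuous.

(b) We have $h(\nu_{\hat p})\ge H(p)/(n+\ell)\ge H(p)/n-(\ell/n)\log N$. By \eqref{eq:sandwich} for $\hat p$ with $m=1$, the number $(n+\ell)\Lambda_k(\nu_{\hat p})$ lies between the two extreme terms of Lemma~\ref{lem:pad}. Since $|\Lambda_k|\le\gamma$, this gives
\[
\big|\Lambda_k(\nu_{\hat p})-\tfrac1na_k(p)\big|\le\gamma\eta_\ell+\frac{C_\ell+\gamma\ell}{n}.
\]
Choose $\ell$ large and then $n$ large. The claim follows by taking differences in $k$, because $\log\|A^{\wedge k}\|=\sum_{i\le k}\log\sigma_i(A)$.
\end{proof}

\section{Upper bound}\label{sec:upper}

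This section consists of standard estimates, valid for any tuple. If $\ii\in E(\va)$, keeping only the term $w=\ii|_n$ in $P_n(q)$ shows that
\begin{equation}\label{eq:oneterm}
P(q)\ge\langle q,\va\rangle\qquad(q\in\R^d,\ \va\in\vec L).
\end{equation}
Hence for $\va\in\vec L$ the number
\[
S(\va)=\inf_{q\in\R^d}\big(P(q)-\langle q,\va\rangle\big)
\]
lies in $[0,\log N]$. By Jensen's inequality, every probability vector $p$ on $\Sigma_n$ satisfies
\begin{equation}\label{eq:jensen}
H(p)+\sum_wp_w\langle q,\Psi(A_w)\rangle\le nP_n(q),
\end{equation}
with equality when $p_w$ is proportional to $\psi^q(A_w)$. Taking $p_w=\mu[w]$, we get
\begin{equation}\label{eq:easyvp}
h(\mu)+\langle q,\vchi(\mu)\rangle\le\liminf_{n\to\infty}P_n(q)
\end{equation}
whenever $\mu$ is invariant or step Bernoulli.

We also need a description of $D$. As $0>\alpha_1\ge\cdots\ge\alpha_d$, the function $s\mapsto h+\langle s'(s),\va\rangle$ is concave on $[0,d]$. It is therefore the minimum of its affine pieces $h+\sum_{i<k}\alpha_i+(s-k+1)\alpha_k$, and so
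\begin{equation}\label{eq:sign}
h+\langle s'(s),\va\rangle\ \text{ and }\ D(h,\va)-s\ \text{ have the same sign for }0\le s\le d.
\end{equation}

\begin{prop}\label{prop:upper}
For every $\va\in\vec L$ and every $v\in\R^{dN}$,
\[
\htop(E(\va))\le S(\va)\qquad\text{and}\qquad\dimH\pi_vE(\va)\le\min\{d,D(S(\va),\va)\}.
\]
\end{prop}

\begin{proof}
Let $t>S(\va)$, and choose $q$ with $P(q)-\langle q,\va\rangle<t$. Put $G_n=\{w\in\Sigma_n:|\Psi(A_w)-n\va|\le\delta n\}$. If $\delta>0$ is small and $n$ is large, then
\[
\#G_n\le\exp\big(n(P_n(q)-\langle q,\va\rangle+\delta|q|)\big)\le e^{nt}.
\]
For each $m$, the cylinders $[w]$ with $w\in\bigcup_{n\ge m}G_n$ cover $E(\va)$. Hence $\htop(E(\va))\le t$.

Next suppose that $D(S(\va),\va)<s<d$. By \eqref{eq:sign} we can choose $t$ and $\delta$ above so that $c:=t+\langle s'(s),\va\rangle+d\delta<0$. The set $\pi_v[w]$ lies in a box whose sides are a constant multiple of $\sigma_1(A_w),\ldots,\sigma_d(A_w)$. Cover it by cubes of side $\sigma_{\lfloor s\rfloor+1}(A_w)$. The $s$-th powers of their diameters sum to at most $C\varphi^s(A_w)$, where $C$ does not depend on $w$. For large $m$,
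\[
\sum_{n\ge m}\sum_{w\in G_n}\varphi^s(A_w)\le\sum_{n\ge m}e^{cn},
\]
which tends to $0$ as $m\to\infty$. Thus $\dimH\pi_vE(\va)\le s$.
\end{proof}

\section{Bernoulli measures with prescribed exponents}\label{sec:bernoulli}

\begin{prop}\label{prop:family}
Let $(A_1,\ldots,A_N)$ be twisting. Then $P_n(q)\to P(q)$ for all $q\in\R^d$. Moreover, given $R,\eps>0$, there are fully supported step Bernoulli measures $\mu_q$, $|q|\le R$, such that $q\mapsto\vchi(\mu_q)$ is continuous and
\begin{equation}\label{eq:approxeq}
h(\mu_q)+\langle q,\vchi(\mu_q)\rangle\ge P(q)-\eps.
\end{equation}
\end{prop}

\begin{proof}
Take $\ell$ from Proposition~\ref{prop:pad}(b), with $\eps/(2+2R)$ in place of $\eps$. Let $\mu_{n,q}=\nu_{\hat p}$, where $p_w=\psi^q(A_w)e^{-nP_n(q)}$ for $w\in\Sigma_n$. This $p$ gives equality in \eqref{eq:jensen}. So for all large $n$ and all $|q|\le R$,
\[
h(\mu_{n,q})+\langle q,\vchi(\mu_{n,q})\rangle\ge P_n(q)-\eps/2.
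\]
By \eqref{eq:easyvp}, it follows that $\liminf_mP_m(q)\ge\limsup_nP_n(q)-\eps/2$. As $R$ and $\eps$ are arbitrary, the limit exists. The functions $P_n$ are $\gamma$-Lipschitz, so the convergence is uniform on $\{|q|\le R\}$. Hence $\mu_q=\mu_{n,q}$ satisfies \eqref{eq:approxeq} for one fixed large $n$. The vector $\hat p$ is positive and depends continuously on $q$, so Proposition~\ref{prop:pad}(a) gives the continuity.
\end{proof}

\begin{thm}\label{thm:exact}
Let $(A_1,\ldots,A_N)$ be twisting, $\va\in\Lint$ and $\eps>0$. Some fully supported step Bernoulli measure $\nu$ satisfies $\vchi(\nu)=\va$ and $h(\nu)\ge S(\va)-\eps$.
\end{thm}

\begin{proof}
Write the affine hull of $\vec L$ as $\va+W$, where $W$ is a linear subspace. Choose $\delta>0$ so that $\va+x\in\vec L$ for all $x\in W$ with $|x|\le\delta$. Applying \eqref{eq:oneterm} to the point $\va+\delta q/|q|$ gives
\[
P(q)-\langle q,\va\rangle\ge\delta|q|\qquad(q\in W\setminus\{0\}).
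\]
Fix $R$ with $\delta R>\log N+\eps$, and take the measures $\mu_q$ of Proposition~\ref{prop:family}. On the ball $B=\{q\in W:|q|\le R\}$ define $g(q)=\vchi(\mu_q)-\va$. This map is continuous, and it takes values in $W$ because $\vchi(\mu_q)\in\vec L$. In terms of $g$, inequality \eqref{eq:approxeq} reads
\begin{equation}\label{eq:key}
h(\mu_q)+\langle q,g(q)\rangle\ge P(q)-\langle q,\va\rangle-\eps.
\end{equation}
Since $h(\mu_q)\le\log N$, we get $\langle q,g(q)\rangle>0$ for all $q\in B$ with $|q|=R$.

If $g$ had no zero, Brouwer's theorem would provide a fixed point of the self-map $q\mapsto-Rg(q)/|g(q)|$ of $B$. At that point $|q|=R$ and $\langle q,g(q)\rangle<0$, which is impossible. So $g(q)=0$ for some $q\in B$, and \eqref{eq:key} then gives $h(\mu_q)\ge S(\va)-\eps$.
\end{proof}

We can now identify the three expressions in the main theorems. For typical tuples, the two entropy identities in the proof are due to Mohammadpour \cite{Moh1,Moh2}.

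\begin{cor}\label{cor:formulas}
Let $(A_1,\ldots,A_N)$ be twisting, let $\va\in\Lint$, and put $\Delta=D(S(\va),\va)$. Then
\[
\Delta=D\big(\htop(E(\va)),\va\big)=\sup\{\dimL\mu:\mu\in\M,\ \vchi(\mu)=\va\},
\]
and $\Delta$ is also the supremum of $\dimL\nu$ over the fully supported step Bernoulli measures with $\vchi(\nu)=\va$. The number
\[
s_0=\sup\Big\{s\ge0:\inf_{q\in\R^d}\big(P(s'(s)+q)-\langle q,\va\rangle\big)\ge0\Big\}
\]
satisfies $\min\{d,s_0\}=\min\{d,\Delta\}$. If $\sum_i|\det A_i|\le1$, then $s_0=\Delta\le d$.
\end{cor}

\begin{proof}
Let $\nu$ be as in Theorem~\ref{thm:exact}. By \eqref{eq:lln} and the mass distribution principle, $\htop(E(\va))\ge h(\nu)$. Together with Proposition~\ref{prop:upper}, this gives $\htop(E(\va))=S(\va)$. By \eqref{eq:easyvp}, every invariant or step Bernoulli measure with exponents $\va$ has entropy at most $S(\va)$. The measures $\tilde\nu$ and $\nu$ show that $S(\va)$ is the supremum in both classes. Since $D(\cdot,\va)$ is continuous and increasing, the claims about $\Delta$ follow.

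Replacing $q$ by $q-s'(s)$ shows that the infimum in the definition of $s_0$ equals $S(\va)+\langle s'(s),\va\rangle$. This is a continuous, strictly decreasing function of $s$, and $s_0$ is its zero. By \eqref{eq:sign}, we have $s_0=\Delta\le d$ if $S(\va)+\sum_i\alpha_i\le0$, and otherwise both numbers exceed $d$. Finally,
\[
S(\va)+\sum_i\alpha_i\le P(1,\ldots,1)=\log\sum_i|\det A_i|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

A semigroup of invertible matrices is \emph{strongly irreducible} if every nonzero proper subspace has an infinite orbit. It is \emph{proximal} if some sequence of scalar multiples of its elements converges to a matrix of rank one.

\begin{thm}[{Rapaport \cite[Theorem~1.9]{Rap}}]\label{thm:rap}
Consider an affine IFS on $\R^3$ with at least two maps, which satisfies the SOSC with a bounded open set. Suppose that its linear parts generate a strongly irreducible and proximal semigroup. For every positive probability vector $p$ on its alphabet, the measure $\pi_*\nu_p$ is exact dimensional, and its dimension is the zero of $s\mapsto H(p)+\langle s'(s),\vchi(\nu_p)\rangle$.
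\end{thm}

\begin{proof}[Proof of Theorem \ref{thmA}]
Intersecting $U$ with a large open ball centred at the origin, we may assume that $U$ is bounded. Comparing volumes then gives $\sum_i|\det A_i|\le1$. By Corollary~\ref{cor:formulas}, the three expressions in the theorem all equal $\Delta$, and $\Delta\le3$. Proposition~\ref{prop:upper} gives $\dimH\pi E(\va)\le\Delta$.

For the reverse inequality, let $\nu$ be a fully supported $n$-step Bernoulli measure with $\vchi(\nu)=\va$. The IFS $(f_{w_1}\circ\cdots\circ f_{w_n})_{w\in\Sigma_n}$ has attractor $X$ and satisfies the SOSC with the same set $U$. Its linear parts are typical by Lemma~\ref{lem:iterate}. Pinching implies proximality. Twisting with $k=1$ implies strong irreducibility: if a nonzero proper subspace had a finite orbit, a line inside it would never leave a finite union of planes.

So Theorem~\ref{thm:rap} applies to this IFS, for which the entropy and exponents of $\nu$ are $nh(\nu)$ and $n\va$. Since $\dimL\nu\le\Delta\le3$, it follows from \eqref{eq:sign} that $\pi_*\nu$ has dimension $\dimL\nu$. By \eqref{eq:lln}, $\nu(E(\va))=1$, and therefore $\dimH\pi E(\va)\ge\dimL\nu$. Taking the supremum over $\nu$ gives $\dimH\pi E(\va)\ge\Delta$, by Corollary~\ref{cor:formulas}.
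\end{proof}

\begin{rem}
The assumption $d=3$ enters only through Theorem~\ref{thm:rap}. A recent preprint of Li, Pan and Zhang \cite[Theorem~1.2]{LPZ} obtains the same conclusion in every dimension, under the SOSC, when the linear parts are Zariski dense in $\GL(d,\R)$. Zariski density implies twisting and passes to $(A_w)_{w\in\Sigma_n}$. Granting their result, the proof above gives Theorem~\ref{thmA} in $\R^d$ for such tuples.
\end{rem}

\section{Simultaneous transversality}\label{sec:trans}

In this section we assume only that
\[
c:=1-\max_{i\ne j}(\|A_i\|+\|A_j\|)>0.
\]
Let $\PP$ be the standard Gaussian measure on $\R^{dN}$, which has the same null sets as Lebesgue measure. The next lemma is a form of the known transversality estimate \cite{Fal,Sol}, \cite[Proposition~10.4.1]{BSSbook}. We include its short proof.

\begin{lem}\label{lem:trans}
For distinct $\ii,\jj\in\Sigma$, all $r>0$ and all $0\le s\le d$,
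\[
\PP\{v:|\pi_v(\ii)-\pi_v(\jj)|\le r\}\le\frac{(r/c)^s}{\varphi^s(A_{\ii\wedge\jj})}.
\]
\end{lem}

\begin{proof}
Write $\ii=wa\ii'$ and $\jj=wb\jj'$ with letters $a\ne b$. Then $\pi_v(\ii)-\pi_v(\jj)=A_wTv$, where $Tv=\pi_v(a\ii')-\pi_v(b\jj')$ is linear in $v$. Given a unit vector $e\in\R^d$, test $T$ on
\[
v_a=(1-\|A_a\|)e,\qquad v_b=-(1-\|A_b\|)e,\qquad v_i=0\quad(i\ne a,b).
\]
For this $v$ every $f_i$ maps the closed unit ball into itself, so $|\pi_v|\le1$. Hence
\[
\langle Tv,e\rangle\ge(1-2\|A_a\|)+(1-2\|A_b\|)\ge2c.
\]
As $|v|\le2$, we obtain $|T^*e|\ge c$.

Thus, under $\PP$, the Gaussian vector $Tv$ has covariance at least $c^2I$. It is distributed as $cY+Y'$, with $Y$ a standard Gaussian vector in $\R^d$ and $Y'$ independent of $Y$. The set $\{x:|A_wx|\le r\}$ lies in a rectangular box with sides $2r/\sigma_i(A_w)$. Conditioning on $Y'$, we bound the probability by
\[
\prod_{i=1}^d\min\Big\{1,\frac r{c\,\sigma_i(A_w)}\Big\}\le\prod_{i=1}^d\Big(\frac r{c\,\sigma_i(A_w)}\Big)^{s'(s)_i}=\frac{(r/c)^s}{\varphi^s(A_w)}.\qedhere
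\]
\end{proof}

Theorem~\ref{thmB} requires a single exceptional set for uncountably many $\va$. Because our measures are step Bernoulli, it is enough to round their weights to rational numbers.

\begin{prop}\label{prop:simul}
For Lebesgue-almost every $v$, every fully supported step Bernoulli measure $\nu$ satisfies
\[
\dimH\pi_vE(\vchi(\nu))\ge\min\{d,\dimL\nu\}.
\]
\end{prop}

\begin{proof}
Fix $\tau$ with $\max_i\|A_i\|<\tau<1$, and write $x_v(u)=\pi_v(u111\cdots)$ for $u\in\Sigma_*$. For a fully supported step Bernoulli measure $\rho$ with rational weights and a rational $s\in(0,d)$, define
\[
Q_m(v)=\sum_{u,u'\in\Sigma_m}\rho[u]\rho[u']\,\frac{\varphi^s(A_{u\wedge u'})}{\rho[u\wedge u']}\,\mathbf 1\big\{|x_v(u)-x_v(u')|\le3\tau^m\big\}.
\]
The indicator has expectation at most $(3\tau^m/c)^s/\varphi^s(A_{u\wedge u'})$. For $u\ne u'$ this is Lemma~\ref{lem:trans}, and for $u=u'$ it holds because $\varphi^s(A_u)\le\tau^{ms}$. Grouping the pairs according to $w=u\wedge u'$, we get
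\[
\int Q_m\,d\PP\le(3\tau^m/c)^s\sum_{|w|\le m}\rho[w]=(3/c)^s(m+1)\tau^{ms}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost every $v$ satisfies
\begin{equation}\label{eq:Q}
Q_m(v)\le m^3\tau^{ms}\qquad\text{for all large }m.
\end{equation}
There are only countably many pairs $(\rho,s)$. Fix a $v$ for which \eqref{eq:Q} holds for all of them.

Let $\nu$ be given, and let $s$ be rational with $0<s<\min\{d,\dimL\nu\}$. By \eqref{eq:sign}, we may take $\eps$ with $0<\eps<h(\nu)+\langle s'(s),\vchi(\nu)\rangle$. Approximating the positive weights of $\nu$ by rational ones, choose $\rho$ so that
\[
e^{-\eps|u|}\le\nu[u]/\rho[u]\le e^{\eps|u|}\qquad(u\in\Sigma_*).
\]
By \eqref{eq:lln}, $\rho[\ii|_n]/\varphi^s(A_{\ii|_n})\to0$ for $\nu$-almost every $\ii$. Hence there are $M>0$ and a compact set $G\subset E(\vchi(\nu))$ with $\nu(G)>0$ such that
\[
\rho[\ii|_n]\le M\varphi^s(A_{\ii|_n})\qquad(\ii\in G,\ n\ge0).
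\]

Take $m$ so large that \eqref{eq:Q} holds and all the sets $\pi_v[u]$, $u\in\Sigma_m$, have diameter at most $\tau^m$. Suppose that $\ii,\jj\in G$ and $|\pi_v(\ii)-\pi_v(\jj)|\le\tau^m$. Then the term of $Q_m(v)$ with $u=\ii|_m$ and $u'=\jj|_m$ is at least $\rho[u]\rho[u']/M$. So the measure $\kappa=(\pi_v)_*(\nu|_G)$ satisfies
\[
(\kappa\times\kappa)\{(x,y):|x-y|\le\tau^m\}\le Me^{2\eps m}Q_m(v)\le Mm^3e^{2\eps m}\tau^{ms}.
\]
Summing over $m$ shows that $\iint|x-y|^{-t}\,d\kappa(x)\,d\kappa(y)<\infty$ whenever $0<t<s-2\eps/|\log\tau|$. By Frostman's energy criterion, $\dimH\pi_vG\ge s-2\eps/|\log\tau|$. Now let $\eps\to0$, and then let $s$ increase to $\min\{d,\dimL\nu\}$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $v$ belong to the set of full measure given by Proposition~\ref{prop:simul}, and let $\va\in\Lint$. By Corollary~\ref{cor:formulas}, the three expressions in the theorem all equal $\min\{d,\Delta\}$. Proposition~\ref{prop:upper} gives $\dimH\pi_vE(\va)\le\min\{d,\Delta\}$. For every fully supported step Bernoulli measure $\nu$ with $\vchi(\nu)=\va$, Proposition~\ref{prop:simul} gives $\dimH\pi_vE(\va)\ge\min\{d,\dimL\nu\}$. The supremum of these lower bounds is $\min\{d,\Delta\}$, again by Corollary~\ref{cor:formulas}.
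\end{proof}

Since pinching was not used, Theorem~\ref{thmB} remains true with ``twisting'' in place of ``typical''.

\begin{thebibliography}{99}

\bibitem{AMS} H.~Abels, G.~A. Margulis and G.~A. Soifer, Semigroups containing proximal linear maps, \emph{Israel J. Math.} 91 (1995), 1--30.

\bibitem{AV} A.~Avila and M.~Viana, Simplicity of Lyapunov spectra: a sufficient criterion, \emph{Port. Math.} 64 (2007), 311--376.

\bibitem{BJKR} B.~B\'ar\'any, T.~Jordan, A.~K\"aenm\"aki and M.~Rams, Birkhoff and Lyapunov spectra on planar self-affine sets, \emph{Int. Math. Res. Not.} (2021); arXiv:1805.08004.

\bibitem{BM} B.~B\'ar\'any and R.~Mohammadpour, Hausdorff spectrum of Lyapunov exponents for higher-dimensional self-affine systems, arXiv:2609.19309.

\bibitem{BSSbook} B.~B\'ar\'any, K.~Simon and B.~Solomyak, \emph{Self-similar and self-affine sets and measures}, Math. Surveys Monogr. 276, Amer. Math. Soc., 2023.

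\bibitem{BSSp} B.~B\'ar\'any, K.~Simon and A.~\'Spiewak, Universal projection theorems with applications to multifractal analysis and the dimension of every ergodic measure on self-conformal sets simultaneously, arXiv:2412.03529.

\bibitem{BSSch} L.~Barreira, B.~Saussol and J.~Schmeling, Higher-dimensional multifractal analysis, \emph{J. Math. Pures Appl.} 81 (2002), 67--91.

\bibitem{BV} C.~Bonatti and M.~Viana, Lyapunov exponents with multiplicity 1 for deterministic products of matrices, \emph{Ergodic Theory Dynam. Systems} 24 (2004), 1295--1330.

\bibitem{Bowen} R.~Bowen, Topological entropy for noncompact sets, \emph{Trans. Amer. Math. Soc.} 184 (1973), 125--136.

\bibitem{Fal} K.~J. Falconer, The Hausdorff dimension of self-affine fractals, \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988), 339--350.

\bibitem{FFW} A.-H. Fan, D.-J. Feng and J.~Wu, Recurrence, dimension and entropy, \emph{J. London Math. Soc.} 64 (2001), 229--244.

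\bibitem{Feng} D.-J. Feng, Lyapunov exponents for products of matrices and multifractal analysis. II. General matrices, \emph{Israel J. Math.} 170 (2009), 355--394.

\bibitem{FH} D.-J. Feng and W.~Huang, Lyapunov spectrum of asymptotically sub-additive potentials, \emph{Comm. Math. Phys.} 297 (2010), 1--43.

\bibitem{Fur} H.~Furstenberg, Noncommuting random products, \emph{Trans. Amer. Math. Soc.} 108 (1963), 377--428.

\bibitem{FKe} H.~Furstenberg and H.~Kesten, Products of random matrices, \emph{Ann. Math. Statist.} 31 (1960), 457--469.

\bibitem{FK} H.~Furstenberg and Y.~Kifer, Random matrix products and measures on projective spaces, \emph{Israel J. Math.} 46 (1983), 12--32.

\bibitem{Hen} H.~Hennion, Loi des grands nombres et perturbations pour des produits r\'eductibles de matrices al\'eatoires ind\'ependantes, \emph{Z. Wahrsch. Verw. Gebiete} 67 (1984), 265--278.

\bibitem{JPS} T.~Jordan, M.~Pollicott and K.~Simon, Hausdorff dimension for randomly perturbed self affine attractors, \emph{Comm. Math. Phys.} 270 (2007), 519--544.

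\bibitem{LPZ} J.~Li, W.~Pan and Z.~Zhang, Dimension of affine iterated function systems on $\R^d$, arXiv:2610.15485.

\bibitem{Moh1} R.~Mohammadpour, Entropy spectrum of Lyapunov exponents for typical cocycles, arXiv:2210.11574.

\bibitem{Moh2} R.~Mohammadpour, Restricted variational principle for Lyapunov exponents of typical one-step cocycles, arXiv:2301.01721.

\bibitem{MS} I.~D. Morris and \c{C}.~Sert, A variational principle relating self-affine measures to self-affine sets, preprint, 2023.

\bibitem{Park} K.~Park, Quasi-multiplicativity of typical cocycles, \emph{Comm. Math. Phys.} 376 (2020), 1957--2004.

\bibitem{Rap} A.~Rapaport, On self-affine measures associated to strongly irreducible and proximal systems, \emph{Adv. Math.} 449 (2024); arXiv:2212.07215.

\bibitem{Sol} B.~Solomyak, Measure and dimension for some fractal families, \emph{Math. Proc. Cambridge Philos. Soc.} 124 (1998), 531--546.

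\end{thebibliography}

\end{document}
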